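# A Fourier series proof of the Griffin–Marklof limit theorem for skew translations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Griffin and Marklof proved that the law of a normalised Birkhoff sum of a character over a skew translation is a continuous function of a point of $\mathrm{SL}(2,\mathbb Z)\backslash \mathrm{SL}(2,\mathbb R)$. We give an elementary proof of about one page. We realise the squared modulus of the sum, in law, as an explicit Fourier series on $\mathbb T^2$. Modular invariance is then a relabelling of the terms, and continuity follows from $\sum j^{-2}<\infty$. The proof uses no theta transformation formula, representation theory or smoothing. The same series gives the classification of the limit laws and a sharp rate of degeneration in the cusp.

## 1. Introduction

### The theorem

Write $\mathbb T=\mathbb R/\mathbb Z$ and $e(x)=e^{2\pi i x}$. For $\alpha\in\mathbb R$, let $\Lambda_\alpha(p,q)=(p+\alpha,q+p)$ be the skew translation of $\mathbb T^2$. Fix integers $k$ and $\ell\neq0$, and put $\psi(p,q)=e(kp+\ell q)$. Let $\rho_{N,\alpha}$ be the law of

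$$X_{N,\alpha}=\frac1{\sqrt N}\sum_{j=1}^N\psi\big(\Lambda_\alpha^j(p,q)\big),\qquad (p,q)\text{ uniform in }\mathbb T^2 .$$

Let $G=\mathrm{SL}(2,\mathbb R)$ and $\Gamma=\mathrm{SL}(2,\mathbb Z)$. For real $u,t$ and real $N>0$, set

$$n(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix},\quad \Phi^t=\begin{pmatrix}e^{-t/2}&0\\0&e^{t/2}\end{pmatrix},\quad M_{u,N}=n(u)\Phi^{2\log N}=\begin{pmatrix}1/N&uN\\0&N\end{pmatrix}.$$

Probability measures carry the weak topology. The main result of [GM] is the following.

**Theorem 1** ([GM, Theorem 1]). *There are probability measures $\nu_M$ on $\mathbb C$, indexed by $M\in\Gamma\backslash G$, such that $\nu[F](M):=\int F\,d\nu_M$ is continuous in $M$ for every bounded continuous $F:\mathbb C\to\mathbb R$, and*

$$\mathbb E\,F(X_{N,\alpha})=\nu[F](M_{\ell\alpha,N})$$

*for all $\alpha\in\mathbb R$, $N\in\mathbb N$, $k\in\mathbb Z$ and $\ell\in\mathbb Z\setminus\{0\}$.*

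It comes with a classification of the limit laws. Put $\mathcal P=\{\nu_M:M\in\Gamma\backslash G\}\cup\{\delta_0\}$.

**Theorem 2** ([GM, Lemma 6 and Theorem 2]).

1. *As $M$ leaves every compact subset of $\Gamma\backslash G$, we have $\nu_M\to\delta_0$. The set $\mathcal P$ is compact and is the closure of $\{\nu_M\}$.*
2. *For every $\alpha$, every subsequential limit of $(\rho_{N,\alpha})_N$ lies in $\mathcal P$.*
3. *For almost every $\alpha$, every element of $\mathcal P$ is such a limit.*

### Previous proofs

The proof in [GM] is the shortest I know in the literature. It has four ingredients:

* the oscillatory integral operators $f\mapsto f_\phi$ of the Shale–Weil representation, which are unitary and preserve the Schwartz class;
* the continuity and modular invariance of the theta modulus $|\Theta_f|$ on $G\ltimes\mathbb R^2$ for Schwartz $f$, quoted from [M];
* an approximation argument (Lemmas 2–5 there), needed because the sharp cut-off is not a Schwartz function;
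* for Theorem 2, the cusp asymptotics of $\Theta_f$, also quoted from [M].

Cellarosi and Marklof [CM] refined the theta function method. Forni and Kanigowski [FK] gave a second proof of most of the results of [GM], using Heisenberg representations and Bufetov functionals. Their proof covers all sufficiently smooth observables, but not escape into the cusp. Kim [K] extended that approach to higher rank. The recent work [GMO] on Siegel theta sums again uses the Shale–Weil representation.

### What is new

We prove Theorems 1 and 2 with none of these four ingredients. Write $m=(m_1,m_2)\in\mathbb Z^2$ as a row and $\xi=(x,y)^{\mathsf T}\in\mathbb T^2$ as a column. Define

$$A(a,b)=\int_{|s|<(1-|a|)/2}e(bs)\,ds=\frac{\sin\big(\pi b\,(1-|a|)_+\big)}{\pi b},$$

where the quotient is read as its limit at $b=0$, and

$$\varepsilon(m)=(-1)^{m_1m_2+m_1+m_2}=\begin{cases}+1,&m\in2\mathbb Z^2,\\-1,&\text{otherwise.}\end{cases}$$

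For $M\in G$, put

$$\boxed{\,W_M(\xi)=\sum_{m\in\mathbb Z^2}\varepsilon(m)\,A(mM)\,e(m\xi)\,}\tag{1}$$

We show that Theorems 1 and 2 hold with

$$\nu_M=\text{the law of }\ e(\theta)\,|W_M(\xi)|^{1/2},\qquad(\theta,\xi)\text{ uniform in }\mathbb T\times\mathbb T^2.\tag{2}$$

Section 2 is the complete proof of Theorem 1. Its only tools from Fourier analysis are Parseval's identity and the uniqueness of Fourier coefficients on $\mathbb T^2$. Section 3 proves Theorem 2. As in [GM], part 3 relies on the density of almost every geodesic.

The last two sections are supplements. Section 4 gives a fourth moment formula and a sharp tail bound in the cusp, neither of which is in [GM]. Section 5 recovers [GM, Theorem 4], on general $L^2$ cut-offs, and checks that (2) gives the same measures as [GM]. The separate result [GM, Theorem 5], which concerns a different normalisation, is not treated here.

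**Credit.** The function $A$ is Woodward's ambiguity function of a rectangular pulse [W]. Identity (5) below is a standard property of the Zak transform [J], and we include its one-line proof. The idea of adding a second random variable $y$ is from [GM, Lemma 1]. The new step is to take (1) as the definition. Its coefficients are values of one elementary function on the lattice $\mathbb Z^2M$, and they are square summable even for the sharp cut-off.

## 2. Proof of Theorem 1

The function $A$ is real, even and continuous. It satisfies $A(0,0)=1$ and

$$A(a,b)=0\ \text{ for }|a|\ge1,\qquad |A(a,b)|\le 1/|b|.\tag{3}$$

**Step 1. The series (1) defines a continuous map $M\mapsto W_M$ from $G$ to $L^2(\mathbb T^2)$.**

Let $K\subset G$ be compact. Choose $\delta>0$ with $|mM|\ge\delta|m|$ for all $M\in K$ and all $m$. The points of $\mathbb Z^2M$ are then $\delta$-separated, so each set $\{|a|<1,\ j\le|b|<j+1\}$ contains at most $C=C(\delta)$ of them. By (3), for every integer $J\ge1$,

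$$\sum_{|m|>(J+1)/\delta}A(mM)^2\le C\sum_{j\ge J}\frac1{j^2}\qquad(M\in K).$$

By Parseval's identity, (1) converges in $L^2(\mathbb T^2)$ uniformly for $M\in K$. Each term is continuous in $M$, hence so is the sum.

**Step 2. The law of $W_M$ depends only on $\Gamma M$.**

Let $\gamma\in\Gamma$. The map $m\mapsto m\gamma$ permutes both $\mathbb Z^2$ and $2\mathbb Z^2$, so it preserves $\varepsilon$. Therefore

$$W_{\gamma M}(\gamma\xi)=\sum_m\varepsilon(m\gamma)\,A(m\gamma M)\,e(m\gamma\xi)=W_M(\xi).\tag{4}$$

The claim follows because $\xi\mapsto\gamma\xi$ preserves Lebesgue measure on $\mathbb T^2$.

Convergence in $L^2$ implies convergence in law. Steps 1 and 2 thus show that (2) is a weakly continuous family on $\Gamma\backslash G$. It remains to identify it at the points $M_{u,N}$.

**Step 3. The function $W_{M_{u,N}}$ is the squared modulus of a quadratic sum.**

For bounded measurable $g:\mathbb R\to\mathbb C$ of compact support, put

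$$Zg(\xi)=\sum_{j\in\mathbb Z}g(j-y)\,e(jx).$$

The sum is finite, and $|Zg|$ is bounded and $\mathbb Z^2$-periodic. Integrating first in $x$ and then putting $r=j-y$ gives

$$\begin{aligned}\int_{\mathbb T^2}|Zg(\xi)|^2e(-m\xi)\,d\xi&=\sum_j\int_0^1g(j-y+m_1)\,\overline{g(j-y)}\,e(-m_2y)\,dy\\&=\int_{\mathbb R}g(r+m_1)\,\overline{g(r)}\,e(m_2r)\,dr .\end{aligned}\tag{5}$$

For real $u$ and real $N>0$, take $g(r)=N^{-1/2}e(ur^2/2)\,\mathbf 1_{(-N/2,N/2]}(r)$. The substitution $r=Ns-m_1/2$ turns the last integral into

$$(-1)^{m_1m_2}\int_{|s|<(1-|m_1|/N)/2}e\big(N(um_1+m_2)s\big)\,ds=(-1)^{m_1m_2}A(mM_{u,N}).$$

Translation by $h=(\frac12,\frac12)^{\mathsf T}$ multiplies the $m$-th Fourier coefficient by $(-1)^{m_1+m_2}$. Comparing coefficients with (1), we get

$$W_{M_{u,N}}(\xi)=|Zg(\xi+h)|^2\quad\text{for almost every }\xi.\tag{6}$$

**Step 4. The Birkhoff sum.**

Let $N\in\mathbb N$ and $u=\ell\alpha$, and put

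$$T(x)=N^{-1/2}\sum_{j=1}^Ne(uj^2/2+jx).$$

Since $\Lambda_\alpha^j(p,q)=\big(p+j\alpha,\ q+jp+\frac12j(j-1)\alpha\big)$, we have

$$X_{N,\alpha}=e(\theta)\,T(x),\qquad \theta=kp+\ell q,\quad x=\ell p+k\alpha-u/2 .$$

The linear part of $(p,q)\mapsto(\theta,x)$ is an integer matrix of determinant $-\ell^2\ne0$, so $(\theta,x)$ is uniform in $\mathbb T^2$. Hence $X_{N,\alpha}$ has the law of $e(\theta)|T(x)|$.

For fixed $y$, the sum $Zg(\xi)$ runs over $N$ consecutive integers $j_0+1,\dots,j_0+N$. Expanding the square in the phase gives

$$|Zg(\xi)|=\big|T\big(x+u(j_0-y)\big)\big|.$$

So $|Zg|$ and $|T|$ have the same law. By (6), $\rho_{N,\alpha}=\nu_{M_{u,N}}$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

**Positivity.** Suppose the first column of $M\in G$ has rational or infinite slope. It is then $1/N$ times a primitive integer vector, for some real $N>0$. That vector is the first column of some $\gamma\in\Gamma$, so $M=\gamma M_{u,N}$ for some $u$. By (4) and (6), $W_M\ge0$ almost everywhere. Such matrices are dense in $G$, so Step 1 gives $W_M\ge0$ almost everywhere for every $M\in G$.

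**Parts 1 and 2.** Let $mM$ be a shortest nonzero vector of $\mathbb Z^2M$, and let $\lambda(M)$ be its length. Then $m\notin2\mathbb Z^2$, so $\varepsilon(\pm m)=-1$. Reading off three Fourier coefficients from (1) gives

$$\int_{\mathbb T^2}W_M(\xi)\,\big(1+\cos2\pi m\xi\big)\,d\xi=1-A(mM).$$

The integrand is nonnegative, and $m\xi$ is uniform in $\mathbb T$. By Markov's inequality, for all $r,\eta>0$,

$$\nu_M\{|z|>r\}\le\operatorname{meas}\{\beta\in\mathbb T:1+\cos2\pi\beta<\eta\}+\frac{1-A(mM)}{\eta r^2}.$$

By Mahler's criterion, the sets $\{\lambda\ge c\}$ with $c>0$ are compact in $\Gamma\backslash G$. So as $M$ leaves every compact set, $\lambda(M)\to0$ and $A(mM)\to1$. Letting $\eta\to0$ afterwards shows that $\nu_M\to\delta_0$.

Thus $M\mapsto\nu_M$ extends continuously to the one-point compactification of $\Gamma\backslash G$, with $\nu_\infty=\delta_0$. Its image $\mathcal P$ is compact. Since $\Gamma\backslash G$ is not compact, it is dense in the compactification, so $\{\nu_M\}$ is dense in $\mathcal P$. Part 2 follows because every $\rho_{N,\alpha}$ lies in $\mathcal P$.

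**Part 3.** This deduction is standard. We use the classical theorem that the flow $\Gamma M\mapsto\Gamma M\Phi^t$ is ergodic for the Haar probability measure on $\Gamma\backslash G$ (see [EW, Chapter 9]).

Call $M$ *good* if every point of $\Gamma\backslash G$ is a limit of $\Gamma M\Phi^{t_i}$ for some $t_i\to+\infty$. The ergodic theorem, applied to a countable base of open sets, shows that almost every $M$ is good.

The products $n(u)\Phi^sn(v)^{\mathsf T}$ give smooth coordinates $(u,s,v)\in\mathbb R^3$ on the open set of matrices with positive lower right entry. Since

$$n(u)\Phi^sn(v)^{\mathsf T}\,\Phi^t=n(u)\Phi^{s+t}\,n(ve^{-t})^{\mathsf T},$$

such a product is good if and only if $n(u)$ is good. By Fubini's theorem, $n(\ell\alpha)$ is good for almost every $\alpha$.

Fix such an $\alpha$. Replacing $t_i$ by $2\log\lfloor e^{t_i/2}\rfloor$ changes it by $o(1)$. So every point of $\Gamma\backslash G$, and hence also $\infty$, is a subsequential limit of $(\Gamma M_{\ell\alpha,N})_{N\in\mathbb N}$. Now apply the continuous map $M\mapsto\nu_M$. ∎

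## 4. Two quantitative consequences

**Proposition 3.** *For all $M\in G$ and $r>0$,*

$$\int|z|^4\,d\nu_M=\sum_{w\in\mathbb Z^2M}A(w)^2,\qquad\qquad \nu_M\{|z|>r\}\le\frac{5\sqrt{\lambda(M)}}{r}.$$

*Proof.* The first formula is Parseval's identity for (1).

For the second, the integral defining $A$ gives $|A(a,b)-A(0,b)|\le|a|$ and $|A(0,b)-1|\le\pi|b|/2$. Hence $1-A(w)\le2|w|$.

Let $mM$ be a shortest nonzero vector, and put $\lambda=\lambda(M)$ and $\beta=m\xi+\frac12$. Since $\varepsilon(jm)=(-1)^j$, for $j\geq1$ we have

$$\int_{\mathbb T^2}W_M\,(1-\cos2\pi j\beta)\,d\xi=1-A(jmM)\le2j\lambda .$$

Average this over $1\le j\le J$. Let $E$ be the set of $\xi$ for which $\beta$ is at distance at least $1/J$ from $\mathbb Z$. On $E$ we have $|\sum_{j=1}^Je(j\beta)|\le J/2$, so the average of $1-\cos2\pi j\beta$ is at least $\frac12$. Therefore $\int_EW_M\le2(J+1)\lambda$. The complement of $E$ has measure at most $2/J$.

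With $\sigma=\sqrt\lambda/r$, Markov's inequality gives

$$\nu_M\{|z|>r\}\le 2/J+2(J+1)\sigma^2 .$$

We may assume $\sigma\le1/5$. Taking $J=\lceil1/\sigma\rceil$ bounds the right side by $4\sigma+4\sigma^2\le5\sigma$. ∎

The order $\sqrt\lambda/r$ cannot be improved in general. For $M=M_{0,N}$ with $N\in\mathbb N$, we have $\lambda=1/N$ and $|T(x)|=N^{-1/2}|\sin\pi Nx/\sin\pi x|$. This exceeds $r$ whenever $|\sin\pi Nx|\ge\frac12$ and $0<x<1/(2\pi r\sqrt N)$. For fixed $r$ and $N\to\infty$, these $x$ form a set of measure asymptotic to $\sqrt\lambda/(3\pi r)$.

## 5. General cut-offs and comparison with theta functions

Nothing above depends on this section. It treats [GM, Theorem 4], whose statement involves the theta function, so we first recall the definition.

Let $\mathcal Ff(s)=\int f(r)e(-rs)\,dr$, and put

$$C_uf(s)=e(us^2/2)f(s),\qquad D_cf(s)=|c|^{1/2}f(cs)\quad(c\ne0).$$

These operators are unitary on $L^2(\mathbb R)$. By (5) with $m=0$, the map $Z$ extends to an isometry $L^2(\mathbb R)\to L^2([0,1]^2)$, and (5) persists by continuity. Write

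$$M=n(u)\begin{pmatrix}v^{1/2}&0\\0&v^{-1/2}\end{pmatrix}\begin{pmatrix}\cos\phi&-\sin\phi\\ \sin\phi&\cos\phi\end{pmatrix}.$$

The definition in [GM] reads $\Theta_f(M;\cdot)=Zf^M$, where $f^M=C_uD_{\sqrt v}f_\phi$ and

$$f_\phi=\begin{cases}C_{\cot\phi}\,D_{1/\sin\phi}\,\mathcal F\,C_{\cot\phi}\,f,&\sin\phi\neq0,\\ D_{\cos\phi}f,&\sin\phi=0.\end{cases}$$

**Proposition 4** ([GM, Theorem 4]). *For every $f\in L^2(\mathbb R)$, the law of $e(\theta)|\Theta_f(M;\xi)|$, with $(\theta,\xi)$ uniform, is a weakly continuous function of $M\in\Gamma\backslash G$. For the cut-off $\chi=\mathbf 1_{(0,1]}$ used in [GM], it is the measure (2).*

*Proof.* Define the ambiguity function

$$A_f(a,b)=\int_{\mathbb R} f(s+a/2)\,\overline{f(s-a/2)}\,e(bs)\,ds .$$

It obeys the classical covariance rules (cf. [F])

$$A_{C_uf}(a,b)=A_f(a,b+ua),\qquad A_{D_cf}(a,b)=A_f(ca,b/c),\qquad A_{\mathcal Ff}(a,b)=A_f(b,-a).$$

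The first two follow by substitution. The third is Plancherel's identity for the two functions $r\mapsto f(r\pm b/2)\,e\big(\mp a(r\pm b/2)/2\big)$. Composing the rules gives

$$A_{f_\phi}(a,b)=A_f(a\cos\phi+b\sin\phi,\,-a\sin\phi+b\cos\phi),$$

and then $A_{f^M}(w)=A_f(wM)$.

The right side of (5) equals $(-1)^{m_1m_2}A_g(m)$. So the integrable function $W_{f,M}(\xi):=|\Theta_f(M;\xi+h)|^2$ has Fourier coefficients $\varepsilon(m)A_f(mM)$. As in Step 2, its law depends only on $\Gamma M$.

Suppose first that $f$ is a step function of compact support. Then $A_f$ is continuous, vanishes for large $|a|$, and is $O(1/|b|)$ uniformly in $a$. The argument of Step 1 shows that $M\mapsto W_{f,M}$ is continuous into $L^2$, hence into $L^1$.

For any $f,\tilde f\in L^2(\mathbb R)$, the Cauchy–Schwarz inequality gives

$$\|W_{f,M}-W_{\tilde f,M}\|_1\le\|f-\tilde f\|_2\,\big(\|f\|_2+\|\tilde f\|_2\big),$$

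uniformly in $M$. Step functions are dense, so $M\mapsto W_{f,M}$ is continuous into $L^1$ for every $f$. This proves the first claim.

Finally, $A_\chi(a,b)=e(b/2)A(a,b)$. Hence $W_{\chi,M}(\xi)=W_M\big(\xi+M(0,\tfrac12)^{\mathsf T}\big)$, which has the same law as $W_M(\xi)$. ∎
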